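\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{teo}{Theorem}
\theoremstyle{remark}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Sha}{\mathrm{I\!I\!I}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\cores}{\mathrm{cor}}
\begin{document}

\title{\textsc{The distribution of wild and tame kernels in cyclic extensions of prime degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textsc{Abstract -}
\begin{small}
Let $F$ run through the cyclic extensions of prime degree $p$ of a number field $k$, and let $\sigma$ generate $\mathrm{Gal}(F/k)$. We prove that the image of $\sigma-1$ on the $p$-primary \'etale wild kernel $W\!K^{\acute{e}t}_{2i}(F)$ follows a Cohen--Lenstra law. The only hypothesis is a condition on roots of unity, which holds whenever $k$ has a real place. In particular we obtain the joint distribution of all the $2^n$-ranks, $n\geq2$, of the wild kernels of quadratic fields, and the distribution of $(\sigma-1)K_2(\OO_F)_p$ for cyclic fields of odd prime degree $p$. We also find the limit law of the $2$-adic valuation of $\zeta_F(-1)$ for real quadratic $F$. The theorem holds for negative twists too, and shows that Leopoldt's conjecture at $p$ passes from $k$ to almost all $F$ when $\mu_{2p}\not\subseteq k$.
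\end{small}

\section{Introduction and notation}

Fix a prime number $p$. If $A$ is an abelian group, $A_p$ is its $p$-primary subgroup and $A[n]$ is its $n$-torsion. The Pontryagin dual is denoted by $A^\vee$. Set
$$R=\Z_p[x]/(1+x+\dots+x^{p-1}),\qquad \eta_n=\prod_{j=1}^n(1-p^{-j})\quad(0\le n\le\infty),$$
let $\xi$ be the class of $x$ in $R$ and let $\omega=\xi-1$. Then $R$ is a discrete valuation ring with uniformizer $\omega$ and residue field $\F_p$, and $R=\Z_2$ if $p=2$. For an integer $u\geq0$, the Cohen--Lenstra measure \cite{CL} gives a finite $R$-module $M$ the mass
$$\PP_u(M)=\frac{\eta_\infty}{\eta_u}\cdot\frac{1}{|M|^u\,|\Aut_R(M)|}.$$

Let $F$ be a number field and $i\geq1$. The tame kernel $K_{2i}(\OO_F)$ and its subgroup the wild kernel are finite groups, which play the role of the class group in higher weight. Suppose that $F$ varies among the cyclic extensions of degree $p$ of a field $k$, with Galois group $\langle\sigma\rangle$. The $\sigma$-invariants of the $p$-parts of these groups are governed by genus theory and are usually large. The problem is to find the distribution of what is left, that is, of the image of $\sigma-1$. For quadratic fields this means finding the $4$-rank, the $8$-rank, and so on. The following is known.
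\begin{itemize}
\item For quadratic fields, Browkin and Schinzel \cite{BS} computed the $2$-rank of $K_2(\OO_F)$. Densities for the $4$-rank were obtained by Osburn \cite{Os} in special families, and by Yue and Yu \cite{YY} and Guo \cite{Gu} in general.
\item For cyclic cubic fields, Cheng, Guo and Qin \cite{CGQ} obtained densities for the $3$-rank of $K_2(\OO_F)$.
\item For class groups, Gerth \cite{Ge} predicted the complete answer. It was proved by Smith (\cite{Sm1}, Theorem 1.12), after conditional work of Koymans and Pagano \cite{KP} over $\Q$.
\end{itemize}
To our knowledge, no distribution beyond the $4$-rank was known for tame or wild kernels in the family of all quadratic fields. (For primes not dividing the degree, see the conjectures of \cite{JKPSZ}, about which we say nothing.)

Our main result, Theorem \ref{main}, solves the problem for \'etale wild kernels. If $k$ has a real place, it says that for every $p$ and every $i\geq 1$
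$$(\sigma-1)\,W\!K^{\acute{e}t}_{2i}(F)\cong M\quad\textrm{with density}\quad\PP_u(M),$$
where $u$ depends only on the parity of $i$ and on the infinite places of $k$ and $F$. For instance, twice the $2$-part of the classical wild kernel is distributed according to $\PP_0$ for real quadratic fields, and according to $\PP_1$ for imaginary ones. This is the reverse of what happens for class groups.

By work of Schneider \cite{Sc} and Keune \cite{Ke}, wild kernels are coinvariants of twisted class groups along the tower $F(\mu_{p^n})$. The statistics of class groups cannot be applied to this description, since the fields $F(\mu_{p^n})$ form thin families. We keep the Tate twist in the coefficients instead, and descend from $F$ to $k$. The obstructions to this descent are killed by suitable ramified primes, and for almost all $F$ the module $(\sigma-1)W\!K^{\acute{e}t}_{2i}(F)$ is then dual to the Tate--Shafarevich group of a twist of one fixed $G_k$-module. This is done in Section \ref{coh}. In Section \ref{mr} we apply Smith's theorem on Selmer groups in twist families \cite{Sm2}, which is the analytic input of the proof. The plan is the one Smith follows for class groups.

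Section \ref{ex} contains the consequences for tame kernels, for values of $L$-functions, for the groups $\mathcal{T}_2$ studied in \cite{LOX}, and for Leopoldt's conjecture. For the tame kernels of some quadratic fields, including the real ones, we determine the distribution of the order but not of the whole group structure (see Remark \ref{left}).

\section{Descent in continuous Galois cohomology}\label{coh}

In this section we compare the wild kernel of $F$ with a cohomology group over $k$. We work with an arbitrary \emph{nonzero} integer $i$, which may be negative.

\begin{notation}
Set $T=\Z_p(i+1)$ and $D=\Q_p/\Z_p(-i)$. For a discrete module $M$ put $M^*=\Hom(M,\mu_{p^\infty})$, so that $D^*=T$. For a number field $E$, let $S_0$ be the set of places above $p$ and $\infty$. If $S\supseteq S_0$ is finite, $G_{E,S}$ is the Galois group of the maximal extension of $E$ unramified outside $S$, and
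$$\Sha^n(G_{E,S},M)=\ker\Big(H^n(G_{E,S},M)\to\bigoplus_{v\in S}H^n(E_v,M)\Big).$$
We write $\Sha^1(E,M)$ for the group of classes in $H^1(E,M)$ that are trivial at every place. Poitou--Tate duality is used as in \cite{NSW}, Chapter VIII, passing to the limit from finite coefficients.
\end{notation}

\begin{definition}
Set
$$H_i(E)=H^2(G_{E,S_0},T),\qquad W_i(E)=\Sha^2(G_{E,S_0},T),$$
and let $H_i^+(E)$ be the subgroup of classes of $H_i(E)$ that are trivial at the real places.
\end{definition}

These are finitely generated $\Z_p$-modules, and there is an exact sequence
\begin{equation}\label{pt}
0\to W_i(E)\to H_i(E)\to\bigoplus_{v\in S_0}H^2(E_v,T)\to H^0(E,D)^\vee\to0.
\end{equation}
Here $H^2(E_v,T)=H^0(E_v,D)^\vee$ for $v$ finite. For $v$ real, $H^2(E_v,T)$ has order $2$ if $p=2$ and $i$ is odd, and is zero otherwise.

\begin{remark}\label{kth}
For $i\geq1$, $W_i(E)$ is the \'etale wild kernel $W\!K^{\acute{e}t}_{2i}(E)$. There is a natural isomorphism $K_{2i}(\OO_E)_p\cong H_i(E)$ if $i=1$ (Tate \cite{Ta}), and for every $i\geq1$ if $p$ is odd or $E$ is totally imaginary (\cite{We}, VI.8.2). For $i=1$ it identifies $W_1(E)$ with the $p$-part of the classical wild kernel, the common kernel of the Hilbert symbols at the finite and real places.
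\end{remark}

\begin{lemma}\label{dual}
Let $M=\Lambda\otimes D$, where $\Lambda$ is a $\Z_p$-lattice on which $G_{E,S}$ acts through a finite quotient. Then:
\begin{enumerate}
\item[(i)] $H^0(E_v,M)$ is finite for every finite place $v$, and for $v\notin S$ the only unramified class in $H^1(E_v,M)$ is $0$;
\item[(ii)] $\Sha^1(G_{E,S},M)=\Sha^1(E,M)$, and this group is dual to $\Sha^2(G_{E,S},M^*)$, functorially in $M$.
\end{enumerate}
In particular $W_i(E)\cong\Sha^1(E,D)^\vee$.
\end{lemma}
\begin{proof}
An open subgroup of $G_{E_v}$ acts on $M$ through the $(-i)$-th power of the cyclotomic character, which has infinite image because $i\ne0$. So $H^0(E_v,M)$ is finite. For $v\notin S$, the endomorphism $\mathrm{Frob}_v-1$ of the divisible group $M$ has finite kernel, hence is surjective. This proves (i). Thus at a place outside $S$ a class is unramified if and only if it is trivial, which gives the equality in (ii). The rest is Poitou--Tate duality.
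\end{proof}

\begin{notation}
From now on $F/k$ is a cyclic extension of number fields of degree $p$, with group $G=\langle\sigma\rangle$. Let $\mathcal{R}$ be the set of primes $v\notin S_0$ of $k$ that ramify in $F$, and $S=S_0\cup\mathcal{R}$. For a place $v$ of $k$, $w$ is a place of $F$ above it and $G_w$ is its decomposition group. Let $\nu=\sum_{g\in G}g$. We identify $\Z_p[G]/(\nu)$ with $R$ by $\sigma\mapsto\xi$, and call $\chi:G_k\to\langle\xi\rangle$ the resulting character. Finally
$$I=\Z_p[G]\otimes D,\qquad D_\chi=R\otimes D,$$
with $G_k$ acting diagonally, through $\chi$ on $R$.
\end{notation}

The isomorphism class of a finitely generated $R$-module is not changed by twisting with an automorphism $\xi\mapsto\xi^a$ of $R$. So in the statements below the choice of $\sigma$ plays no role, nor does the convention for the action on a dual.

\begin{lemma}\label{tame}
The group $H^1(G_{k,S},T)$ equals $H^1(G_{k,S_0},T)$. For $v\in\mathcal{R}$ we have
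$$\cores\,H^0(F_w,D)=pH^0(k_v,D),\qquad\cores\,H^1(F_w,T)=pH^1(k_v,T).$$
\end{lemma}
\begin{proof}
Let $v\notin S_0$. The group $H^1$ of the inertia group at $v$ with coefficients in $T$ is $\Z_p(i)$, which has no nonzero Frobenius invariants. So every class in $H^1(k_v,T)$ is unramified, whence the first assertion. It follows also that $H^1(k_v,T)$, like $H^0(k_v,D)$, depends only on the residue field. If $v\in\mathcal{R}$, then $F_w$ and $k_v$ have the same residue field, so restriction is bijective on both groups. Now use $\cores\circ\res=p$.
\end{proof}

The connecting map of $D$ and reduction modulo $p$ give two finite groups, which do not depend on $F$:
$$B_0=H^0(k,D)/p\hookrightarrow H^1(k,D[p]),\qquad B_1=H^1(G_{k,S_0},T)/p\hookrightarrow H^1(k,T/p).$$

\begin{definition}
The extension $F/k$ is \emph{generic} if every nonzero class of $B_0$, and every nonzero class of $B_1$, has nonzero localization at some prime of $\mathcal{R}$.
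\end{definition}

By Lemma \ref{tame}, a generic extension has the following property.
\begin{quote}
$(\ast)$\quad An element of $H^0(k,D)$ or of $H^1(G_{k,S},T)$ which is a local corestriction at every $v\in\mathcal{R}$ is divisible by $p$ in that group. In particular it is a global corestriction.
\end{quote}

\begin{prop}\label{descent}
If $F/k$ is generic, there is an isomorphism of $R$-modules
$$(\sigma-1)W_i(F)\cong\Sha^1(k,D_\chi)^\vee.$$
\end{prop}
\begin{proof}
Shapiro's lemma identifies $X=\Sha^1(k,I)$ with $\Sha^1(F,D)=W_i(F)^\vee$. Consider the exact sequences
$$0\to D\stackrel{\nu}{\longrightarrow}I\stackrel{\pi}{\longrightarrow}D_\chi\to0,\qquad
0\to D_\chi\stackrel{\iota}{\longrightarrow}I\stackrel{\epsilon}{\longrightarrow}D\to0,$$
where $\pi$ is the projection, $\epsilon$ is the augmentation and $\iota\pi=\sigma-1$. In cohomology $\nu$ induces restriction and $\epsilon$ induces corestriction.

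We claim first that $\iota$ is injective on $\Sha^1(k,D_\chi)$. A class $y$ in its kernel is the coboundary of some $x\in H^0(k,D)$. Since $y$ is trivial at each $v\in\mathcal{R}$, the element $x$ is a local corestriction there. By $(\ast)$ it is a global corestriction, so $y=0$.

We claim next that $\pi:X\to\Sha^1(k,D_\chi)$ is surjective. By Lemma \ref{dual} this means that
$$\pi^*:\Sha^2(G_{k,S},D_\chi^*)\to\Sha^2(G_{k,S},I^*)$$
is injective. The dual of the first sequence is
$$0\to D_\chi^*\stackrel{\pi^*}{\longrightarrow}\Z_p[G]\otimes T\longrightarrow T\to0,$$
where the last map is the augmentation. So a class in the kernel of $\pi^*$ is the coboundary of some $t\in H^1(G_{k,S},T)$, which is a local corestriction at each $v\in\mathcal{R}$. By $(\ast)$ again, the class is zero.

The two claims give $(\sigma-1)X=\iota\pi X\cong\Sha^1(k,D_\chi)$. Finally, the dual of $(\sigma-1)X\cong X/X^G$ is the annihilator of $X^G$ in $W_i(F)$, which is $(\sigma-1)W_i(F)$.
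\end{proof}

The remaining part of $W_i(F)$ is given by a genus formula of the kind proved by Kolster and Movahhedi \cite{KM}. We shall need it for $p=2$ with real places, so we include a proof.

\begin{prop}\label{genus}
If $F/k$ is generic and $W_i(k)$ is finite, then
$$|W_i(F)_G|=|W_i(k)|\cdot\frac{\prod_{v\in S}|H^1(G_w,H^0(F_w,D))|}{|B_1|\cdot|H^1(G,H^0(F,D))|}.$$
\end{prop}
\begin{proof}
Keep the notation of the last proof. For $v\in S$ let
$$Y_v=\ker\big(H^1(k_v,D)\to H^1(F_w,D)\big)=H^1(G_w,H^0(F_w,D)),$$
and let $Y$ be the group of classes in $H^1(G_{k,S},D)$ whose localization lies in $Y_v$ for all $v\in S$. As $\iota$ is injective on $\Sha^1(k,D_\chi)$, the group $X^G$ is the kernel of $\pi$ on $X$. So it consists of the classes in $X$ that are restricted from $k$, and we get an exact sequence
$$0\to H^1(G,H^0(F,D))\to Y\to X^G\to0.$$
On the other hand, Poitou--Tate duality gives an exact sequence
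$$0\to\Sha^1(k,D)\to Y\to\bigoplus_{v\in S}Y_v\to H^1(G_{k,S},T)^\vee.$$
Restriction and corestriction are adjoint under local duality, so the annihilator of $Y_v$ is $\cores\,H^1(F_w,T)$. The image of the last map is therefore dual to $H^1(G_{k,S},T)/U$, where $U$ is the group of classes that are local corestrictions at all $v\in S$. Clearly $U$ contains the multiples of $p$, and by $(\ast)$ it contains nothing else. So this image has order $|B_1|$. Since $X^G$ is dual to $W_i(F)_G$, the formula follows.
\end{proof}

\section{Main result}\label{mr}

We now let $F$ vary, and determine the distribution of the right-hand side of Proposition \ref{descent}.

\begin{notation}
Fix a finite set $S_1\supseteq S_0$ of places of $k$. A \emph{family} $\mathcal{F}$ is a nonempty set formed by all the cyclic extensions $F/k$ of degree $p$ for which the $k_v$-algebras $F\otimes_kk_v$, $v\in S_1$, have prescribed isomorphism classes. Densities are taken by ordering the fields by the absolute value of the discriminant. ``Almost all'' means all outside a set of density zero.
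\end{notation}

\begin{lemma}\label{dens}
Almost all the fields of a family are generic.
\end{lemma}
\begin{proof}
Let $b$ be a nonzero class of $B_0$ or $B_1$. The group $G_{k(\mu_p)}$ acts trivially on $D[p]$ and on $T/p$, and has index prime to $p$. So $b$ restricts to a nonzero homomorphism on it, which cuts out an extension $k_b/k(\mu_p)$ of degree $p$, Galois over $k$. Let $\mathcal{P}$ be the set of primes outside $S_1$ that split completely in $k(\mu_p)$ but not in $k_b$. It has positive density by Chebotarev's theorem, and $b$ is nonzero at every $v\in\mathcal{P}$.

For cyclic extensions of prime degree, the discriminant is a constant times a power of the norm of the conductor. By \cite{Wo}, Theorem 2.1 (see also \cite{Wr}), the completions at finitely many places are then asymptotically independent, and a prime $v\in\mathcal{P}$ ramifies with probability $(p-1)/(Nv+p-1)$. Hence, for every finite $\mathcal{P}_0\subset\mathcal{P}$, the fields of $\mathcal{F}$ unramified at all the primes of $\mathcal{P}$ have upper density at most
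$$\prod_{v\in\mathcal{P}_0}\frac{Nv}{Nv+p-1}.$$
This can be made arbitrarily small, and there are only finitely many classes $b$.
\end{proof}

We recall the setting of \cite{Sm2}, \S2, for twists of prime order.

\begin{notation}
A \emph{twistable module} is a discrete $G_k$-module $N$, isomorphic as a group to a finite power of $\Q_p/\Z_p$, with a commuting action of $R$. We suppose it unramified outside $S_1$. Its dual is $N'=\Hom(\varprojlim N[p^n],\mu_{p^\infty})$. For $\chi\in\Hom(G_k,\langle\xi\rangle)$ one has the twist $N^\chi$, and $N^\chi[\omega]=N[\omega]$.

For $v\in S_1$ one chooses a divisible submodule $L_v\subseteq H^1(k_v,N^\chi)$, depending only on the restriction $\chi_v$. Let $L_{v,1}$ be its preimage in $H^1(k_v,N[\omega])$. For $v\notin S_1$, $L_v$ is the group of unramified classes if $\chi$ is unramified at $v$, and is zero otherwise. The classes of $H^1(k,N^\chi)$ lying in every $L_v$ form the group $\Sel\,N^\chi$. Its preimage in $H^1(k,N^\chi[\omega^n])$ is denoted $\Sel^{\omega^n}N^\chi$, and
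$$r_n(\chi)=\dim_{\F_p}\ \omega^{n-1}\Sel^{\omega^n}N^\chi\big/\mathrm{im}\,H^0(k,N[\omega]).$$
Here the image is taken under the connecting map of $N^\chi[\omega^2]$. By \emph{the connecting maps} of $N$ one means the maps $H^0(\langle g\rangle,N[\omega])\to H^1(\langle g\rangle,N[\omega])$ defined by $N[\omega^2]$, for $g\in G_{k(\mu_p)}$.
\end{notation}

The other terms in the next statement are defined in \cite{Sm2}, Definitions 2.7 and 2.10. We recall what we need of them in the proof of Lemma \ref{hyp}.

\begin{teo}[Smith]\label{smith}
Fix the local characters $(\chi_v)_{v\in S_1}$ and suppose that:
\begin{enumerate}
\item[(a)] $N$ is potentially favored and uncofavored;
\item[(b)] every automorphism of $N[\omega]$ commuting with the connecting maps is a scalar;
\item[(c)] no $G_k$-isomorphism $N[\omega]\to N'[\omega]$ commutes with the connecting maps;
\item[(d)] neither $N$ nor $N'$ has a nonzero universal $\omega$-Selmer element.
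\end{enumerate}
Suppose also that the integer
$$u=\sum_{v\in S_1}\big(\dim H^0(k_v,N[\omega])-\dim L_{v,1}\big)$$
is nonnegative. Order the favored twists $\chi$ having the given restrictions by the norm of the product of their ramified primes outside $S_1$. Then the distribution of $(r_n(\chi))_{n\geq1}$ converges in total variation to the law which gives a nonincreasing sequence $(r_n)_{n\geq1}$ the mass $P(r_1\,|\,\infty)\prod_{n\geq1}P(r_{n+1}\,|\,r_n)$, where
$$P(j\,|\,m)=p^{-j(j+u)}\frac{\eta_m\,\eta_{m+u}}{\eta_j\,\eta_{j+u}\,\eta_{m-j}},\qquad P(j\,|\,\infty)=p^{-j(j+u)}\frac{\eta_\infty}{\eta_j\,\eta_{j+u}}.$$
\end{teo}
\begin{proof}
See \cite{Sm2}, Case 2.12 and Theorem 2.14. Our $u$ is the negative of his.
\end{proof}

We apply this to $N=R\otimes D$, with $G_k$ acting only on $D$, and with $L_v=0$ for all $v\in S_1$. Then $N^\chi=D_\chi$, and Lemma \ref{dual}(i) shows that $L_v=0$ at the other places as well. Therefore
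\begin{equation}\label{selsha}
\Sel\,N^\chi=\Sha^1(k,D_\chi).
\end{equation}

\begin{lemma}\label{hyp}
Suppose that $G_k$ acts nontrivially on $\mu_{2p}^{\otimes(2i+1)}$. Then $N$ satisfies (a)--(d), and all twists are favored.
\end{lemma}
\begin{proof}
The module $N[\omega]\cong\F_p(-i)$ has order $p$, which gives (b). Its only submodules are $C=0$ and $C=N[\omega]$, so $N$ is uncofavored: this condition only concerns the other submodules. A twist is favored if, for every submodule $C$ of $N[\omega]$, the product of the ratios
$$|H^0(k_v,(N/C)[\omega])|\big/|H^0(k_v,N[\omega])|$$
over its ramified primes $v\notin S_1$ is at most $1$. In both cases $N/C\cong N$, so every twist is favored. Potentially favored means that the favored twists have positive density. This proves (a).

The group $G_k$ acts on $N'$ through the $(i+1)$-th power of the cyclotomic character, so $N'[\omega]\cong\F_p(i+1)$. If $p$ is odd, the hypothesis says that this is not isomorphic to $N[\omega]$. If $p=2$, it says that some $g\in G_k$ moves $\sqrt{-1}$. Such a $g$ acts on $N[4]$ by $(-1)^i$ and on $N'[4]$ by $(-1)^{i+1}$. So exactly one of the two connecting maps at $g$ is zero. This proves (c).

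A universal $\omega$-Selmer element is, among other things, a class in $H^1(k,N[\omega])$ that is trivial on $\langle g\rangle$ for every $g\in G_{k(\mu_p)}$. As $G_{k(\mu_p)}$ acts trivially on $N[\omega]$, the class restricts to the zero homomorphism on $G_{k(\mu_p)}$. It is then zero, since $[k(\mu_p):k]$ is prime to $p$. The same holds for $N'$, and (d) follows.
\end{proof}

\begin{notation}
Let $k$ have $\rho_1$ real and $\rho_2$ complex places. Let $s$ be the number of real places of $k$ that become complex in the fields of $\mathcal{F}$ (so $s=0$ if $p$ is odd). Set
$$u(\mathcal{F},i)=\begin{cases}\rho_2+\rho_1-s&\textrm{if $i$ is even,}\\ \rho_2+s&\textrm{if $i$ is odd.}\end{cases}$$
\end{notation}

\begin{lemma}\label{ranks}
Let $\chi$ define a field of $\mathcal{F}$. The integer $u$ of Theorem \ref{smith} is $u(\mathcal{F},i)$. Moreover, if $\chi$ ramifies outside $S_0$, then
$$r_n(\chi)=\dim_{\F_p}\omega^{n-1}\big((\Sel\,N^\chi)[\omega^n]\big)\qquad(n\geq1).$$
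\end{lemma}
\begin{proof}
Since $L_v=0$, we have $L_{v,1}\cong A_v/\omega A_v$, where $A_v=H^0(k_v,D_\chi)$. So $v$ contributes $\dim A_v[\omega]-\dim A_v/\omega A_v$ to $u$. This is $0$ if $A_v$ is finite, and $1$ if $A_v=D_\chi$. At finite places $A_v$ is finite by Lemma \ref{dual}, and at complex places $A_v=D_\chi$. At a real place, complex conjugation $c$ acts on $D_\chi$ by the sign $(-1)^i\chi(c)$. Then $A_v=D_\chi$ if this sign is $1$, and $A_v$ is finite otherwise. Adding up gives the first assertion.

At a ramified prime outside $S_0$, some element of inertia acts on $D_\chi$ as $\xi$. Hence $H^0(k,D_\chi)=H^0(k,N[\omega])$, and so
$$\Sel^{\omega}N^\chi\big/\mathrm{im}\,H^0(k,N[\omega])\cong(\Sel\,N^\chi)[\omega].$$
The map $\Sel^{\omega^n}N^\chi\to(\Sel\,N^\chi)[\omega^n]$ is surjective and compatible with multiplication by $\omega^{n-1}$. The second assertion follows.
\end{proof}

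We can now prove the distribution law.

\begin{teo}\label{main}
Let $k$ be a number field, $p$ a prime and $i$ a nonzero integer such that $G_k$ acts nontrivially on $\mu_{2p}^{\otimes(2i+1)}$. Let $\mathcal{F}$ be a family of cyclic extensions of $k$ of degree $p$, and $u=u(\mathcal{F},i)$. Then, for every finite $R$-module $M$, the set of $F\in\mathcal{F}$ such that
$$(\sigma-1)W_i(F)\cong M$$
has density $\PP_u(M)$. In particular $(\sigma-1)W_i(F)$ is finite for almost all $F\in\mathcal{F}$.
\end{teo}
\begin{proof}
Each field of $\mathcal{F}$ is defined by $p-1$ characters. These characters fall into finitely many classes according to their restrictions $(\chi_v)_{v\in S_1}$. Within one class, the discriminant of $F$ is a constant times the $(p-1)$-th power of the norm used in Theorem \ref{smith}, so the two orderings agree. It is enough to prove the statement in each class, because the answer is the same for all of them.

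By Lemma \ref{dens} we may discard the fields that are not generic, together with the finitely many that are unramified outside $S_0$. For the others, Proposition \ref{descent}, (\ref{selsha}) and Lemma \ref{ranks} show that $r_n(\chi)$ is the dimension of $\omega^{n-1}V/\omega^nV$, where $V=(\sigma-1)W_i(F)$. These numbers determine the finitely generated $R$-module $V$.

Let $r_n=\dim\omega^{n-1}M/\omega^nM$. By Lemma \ref{hyp} we can apply Theorem \ref{smith}. The density we want is then the telescoping product
$$P(r_1\,|\,\infty)\prod_{n\geq1}P(r_{n+1}\,|\,r_n)=\frac{\eta_\infty}{\eta_u}\prod_{n\geq1}\frac{p^{-r_n(r_n+u)}}{\eta_{r_n-r_{n+1}}}.$$
This is $\PP_u(M)$, because
$$|M|=\prod_{n\geq1}p^{r_n},\qquad|\Aut_R(M)|=\prod_{n\geq1}p^{r_n^2}\,\eta_{r_n-r_{n+1}}.$$
The last assertion holds because $\PP_u$ has total mass $1$ on finite modules \cite{CL}.
\end{proof}

\begin{remark}
Complex conjugation acts by $-1$ on $\mu_{2p}^{\otimes(2i+1)}$. So if $k$ has a real place, the hypothesis of Theorem \ref{main} holds for all $p$ and $i$. The conclusion also holds for any finite union of families with the same $u$.
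\end{remark}

\section{Examples}\label{ex}

We start with $k=\Q$ and $p=2$. Write $F=\Q(\sqrt d)$ with $d$ squarefree, and let $t$ be the number of odd primes dividing $d$. Set $\delta=1$ if $d\equiv7\pmod8$ and $\delta=0$ otherwise.

\begin{lemma}\label{Q}
For $p=2$ and every $i\neq0$ we have $W_i(\Q)=0$. Hence $\sigma$ acts by $-1$ on $W_i(F)$ for every quadratic field $F$.
\end{lemma}
\begin{proof}
A class in $\Sha^1(\Q,D)[2]$ comes from some $a\in H^1(G_{\Q,S_0},\Z/2)=\langle-1,2\rangle$. In $H^1(\Q_2,\Z/2)$, $a$ is the coboundary of an element of $H^0(\Q_2,D)$. This last group equals $H^0(\Q,D)$, as $2$ is totally ramified in $\Q(\mu_{2^\infty})$. Since $\langle-1,2\rangle$ injects into $\Q_2^\times/\Q_2^{\times2}$, $a$ is a global coboundary and the class is zero. So $W_i(\Q)=0$, and $1+\sigma=\res\circ\cores$ vanishes on $W_i(F)$.
\end{proof}

\begin{example}[Wild kernels of quadratic fields]\label{wild}
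Let $F$ run through the quadratic fields of a given sign, possibly with conditions at finitely many primes. By Theorem \ref{main} and Lemma \ref{Q}, the group $2W_i(F)$ has distribution
$$\PP_1\ \textrm{ if }(-1)^id>0,\qquad\qquad\PP_0\ \textrm{ if }(-1)^id<0.$$
This gives the joint law of all the $2^n$-ranks of $W_i(F)$ for $n\geq2$. For instance, the classical wild kernel has no element of order $4$ for a proportion $\eta_\infty=0.288\ldots$ of real quadratic fields and $2\eta_\infty=0.577\ldots$ of imaginary ones. It has no element of order $8$ for a proportion
$$2\eta_\infty\sum_{r\geq0}\frac{1}{2^r\,|GL_r(\F_2)|}=0.890\ldots$$
of imaginary ones.
\end{example}

To pass to tame kernels we need the following comparison.

\begin{prop}\label{comp}
Let $p=2$, let $i$ be odd and let $F$ be a generic quadratic field.
\begin{enumerate}
\item[(i)] If $d\not\equiv7\pmod8$, then $2H_i^+(F)=2W_i(F)$.
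\item[(ii)] We have $|H_i(F)|=2^{t+\delta+1}\,|2W_i(F)|$ if $d>0$, and $|H_i(F)|=2^{t+\delta-1}\,|2W_i(F)|$ if $d<0$.
\end{enumerate}
\end{prop}
\begin{proof}
As $i$ is odd, $H^0(E,D)$ has the same order as $\mu_{2^\infty}(E)$ for any local or global field $E$ of characteristic $0$. In particular $B_0$ is generated by the class of $-1$, so $d$ has a prime factor $q\equiv3\pmod4$. By (\ref{pt}), the index of $W_i(F)$ in $H_i^+(F)$ is $2$ if $d\equiv\pm1\pmod8$ and $1$ otherwise. The index of $H_i^+(F)$ in $H_i(F)$ is $4$ if $d>0$ and $1$ if $d<0$.

(i) Only the case $d\equiv1\pmod8$ needs a proof. Since $q$ divides $d$, it defines a class in $H^1(G_{F,S_0},\Z/2)$. Let $\beta\in H_i(F)[2]$ be its coboundary for the sequence $0\to T\to T\to\Z/2\to0$. As $q>0$, $\beta$ lies in $H_i^+(F)$. The Galois action on $T/4$ is trivial, so the reduction of $\beta$ modulo $2$ is the cup product $(q,q)=(q,-1)$. This is nonzero over $F_w=\Q_2$. Therefore $H_i^+(F)=W_i(F)\oplus\langle\beta\rangle$.

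(ii) We evaluate Proposition \ref{genus}. By (\ref{pt}) and Lemma \ref{Q}, $H_i(\Q)$ has order $2$. The exact sequence
$$0\to B_1\to H^1(G_{\Q,S_0},\Z/2)\to H_i(\Q)[2]\to0$$
then gives $|B_1|=2$. The group $H^1(G,H^0(F,D))$ has order $2$. Each odd ramified prime contributes a factor $2$ to the numerator. So does the prime $2$ when it is not split, since then $H^0(F_w,D)$ is $\Z/2$, or $\Z/4$ with $\sigma$ acting by $-1$. The infinite place contributes $1$, because complex conjugation acts by $-1$ on the divisible group $D$. Thus $W_i(F)_G=W_i(F)/2$ has order $2^{t-2}$ if $d\equiv1\pmod8$, and $2^{t-1}$ otherwise. Multiplying by the two indices found above gives (ii).
\end{proof}

\begin{example}[Tame kernels of quadratic fields]\label{tameq}
Let $i\geq1$ be odd. By Remark \ref{kth}, Example \ref{wild} and Proposition \ref{comp}(i), the group $2K_{2i}(\OO_F)_2$ has distribution $\PP_1$ among the imaginary quadratic fields with $d\not\equiv7\pmod8$. Let $K_2^+(\OO_F)$ be the kernel of the real Hilbert symbols on $K_2(\OO_F)$. In the same way, $2K_2^+(\OO_F)_2$ has distribution $\PP_0$ among the real quadratic fields with $d\not\equiv7\pmod8$.

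Now let $i\geq2$ be even, and suppose $d\not\equiv1\pmod8$ and $d\not\equiv2\pmod{16}$. Then $F$ has one dyadic place $w$ and $F_w\neq\Q_2(\sqrt2)$, so that $H^0(F_w,D)=H^0(F,D)$. By (\ref{pt}) we get $H_i(F)=W_i(F)$. Hence $2K_{2i}(\OO_F)_2$ has distribution $\PP_0$ among the imaginary fields of this kind.
\end{example}

\begin{example}[Values of $L$-functions]
Let $i\geq1$ be odd and let $\chi_F$ be the character of a real quadratic field $F$. For a real abelian field $E$, the number $\zeta_E(-i)$ has the same $2$-adic valuation as $|H_i(E)|/|H^0(E,\Q_2/\Z_2(i+1))|$ (Kolster's appendix to \cite{RW}). Apply this to $F$ and to $\Q$. For generic $F$ the two denominators agree, and Proposition \ref{comp}(ii) gives
$$\mathrm{ord}_2L(-i,\chi_F)=t+\delta+\mathrm{ord}_2|2W_i(F)|.$$
The groups of order $2^n$ have total $\PP_0$-mass $2^{-n}\eta_\infty/\eta_n$ (see \cite{CL}). So, for every $n\geq0$, the real quadratic fields with
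$$\mathrm{ord}_2L(-i,\chi_F)=t+\delta+n$$
have density $2^{-n}\prod_{j>n}(1-2^{-j})$. For $i=1$ this is the density of the fields with $\mathrm{ord}_2\zeta_F(-1)=t+\delta+n-2$, and also of those with $\mathrm{ord}_2|K_2(\OO_F)|=t+\delta+n+1$.
\end{example}

\begin{example}[Abelian $2$-ramification]
Let $\mathcal{T}_2(F)$ be the torsion subgroup of the Galois group of the maximal abelian pro-$2$ extension of a quadratic field $F$ unramified outside $2$, including at infinity. The connecting map identifies $H^1(G_{F,S_0},\Q_2/\Z_2)$ modulo its maximal divisible subgroup with the finite group $H_{-1}(F)$, compatibly with restriction to the real places. Hence $\mathcal{T}_2(F)\cong H_{-1}^+(F)^\vee$. So, among the fields with $d\not\equiv7\pmod8$, the group $2\mathcal{T}_2(F)$ has distribution $\PP_1$ for $d<0$ and $\PP_0$ for $d>0$. Li, Ouyang and Xu (\cite{LOX}, Theorem 1.1) found the law of the $4$-rank for $d<0$, in the limit where the number of ramified primes is fixed and then tends to infinity. Their densities are the numbers $P(r\,|\,\infty)$ with $u=1$.
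\end{example}

We turn to other primes and other base fields.

\begin{example}[Cyclic fields of odd prime degree]
Let $k=\Q$, let $p$ be odd and let $i\geq1$ be not divisible by $p-1$. For $w\mid p$ the degree $[F_w:\Q_p]$ is $1$ or $p$, so $H^0(F_w,D)=0$. By (\ref{pt}) and Remark \ref{kth} we have $K_{2i}(\OO_F)_p\cong W_i(F)$. Therefore $(\sigma-1)K_{2i}(\OO_F)_p$ has distribution $\PP_0$ if $i$ is odd and $\PP_1$ if $i$ is even. In particular, for every odd $p$ and every finite $R$-module $M$, the cyclic fields of degree $p$ with $(\sigma-1)K_2(\OO_F)_p\cong M$ have density $\eta_\infty/|\Aut_R(M)|$.
\end{example}

\begin{example}[The conjectures of Leopoldt and Schneider]
By (\ref{pt}), $W_i(E)$ and $H_i(E)$ have the same $\Z_p$-rank. For $i=-1$ this rank is the Leopoldt defect of $E$ at $p$, and for $i\leq-2$ its vanishing is Schneider's conjecture \cite{Sc}. If $(\sigma-1)W_i(F)$ is finite, then
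$$W_i(F)\otimes\Q=(W_i(F)\otimes\Q)^G=W_i(k)\otimes\Q.$$
So Theorem \ref{main} shows that, if $\mu_{2p}\not\subseteq k$, almost all cyclic extensions of $k$ of degree $p$ have the same Leopoldt defect at $p$ as $k$. In particular, if $k$ satisfies Leopoldt's conjecture at $p$, so do almost all these extensions. The same holds for Schneider's conjecture, for each fixed twist satisfying the hypothesis of Theorem \ref{main}.
\end{example}

\begin{remark}\label{left}
For the tame kernels of quadratic fields not covered by Example \ref{tameq}, and in particular for $K_2(\OO_F)$ with $F$ real, our results are incomplete. The group $H_i(F)$ is an extension of an explicit group of bounded order by $W_i(F)$. We know the distribution of $2W_i(F)$ and, for odd $i$, that of the order of $H_i(F)$, but we have not determined the distribution of the extension class. This would require a version of Theorem \ref{smith} for local conditions that are not divisible.
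\end{remark}

\end{document}
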